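\documentclass[10pt,a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{es}[teo]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\Luk}{\textup{\L}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\aff}{aff}

\title{Finitely presented MV-algebras with a given Riesz hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

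\begin{document}
\maketitle

\begin{abstract}
We study the functor that sends a finitely presented MV-algebra $A$ to the Riesz MV-algebra $[0,1]\otimes A$. Every finitely presented Riesz MV-algebra comes from an MV-algebra whose polyhedron has a triangulation with integer vertices. We classify these MV-algebras whenever the polyhedron is a connected manifold: besides the Riesz hull, the only invariants are the Ehrhart polynomials of the manifold and of its boundary components. In particular, lattice polytopes with the same Ehrhart polynomial are $\Z$-homeomorphic, in every dimension. We also prove that for $n\ge5$ no algorithm recognizes the free $n$-generated MV-algebra. Hence $\Z$-homeomorphism of rational polyhedra is undecidable, which answers a question of Mundici.
\end{abstract}

\section*{Introduction}

In this paper we ask what a finitely presented MV-algebra loses when real scalars are added to it.

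Recall that MV-algebras are the models of \L ukasiewicz logic, and that Riesz MV-algebras carry in addition a multiplication by scalars from $[0,1]$. A semisimple MV-algebra $A$ embeds in its \emph{Riesz hull} $\T(A)=[0,1]\otimes A$ \cite{DL,LL}. Di Nola, Lapenta and Leu\c stean devoted the central part of \cite{DLL} to this construction for finitely presented algebras. They proved that its analogue with rational scalars is faithful and essentially surjective, that $\T$ is faithful, and that $\T$ is an equivalence onto a subcategory whose morphisms preserve the \emph{MV-elements}, that is, the chosen copy of $A$ in $\T(A)$ \cite[Theorem 3.4, Lemma 3.7, Proposition 3.9]{DLL}. They identified the lack of an intrinsic description of this copy as the obstacle common to all their approaches.

We say that $A$ is \emph{of lattice type} if its dual polyhedron has a triangulation with integer vertices. It is easy to see that every finitely presented Riesz MV-algebra is the hull of such an algebra. Our main result classifies the algebras of lattice type with a given hull, provided that the polyhedron is a connected PL manifold. If this manifold has dimension $n$ and its boundary is empty or connected, the result reads
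$$A\simeq B\iff \T(A)\simeq\T(B)\ \text{ and }\ |\Hom(A,\Luk_k)|=|\Hom(B,\Luk_k)|\ \text{ for }1\le k\le n,$$
where $\Luk_k=\{0,\frac1k,\dots,1\}$. Thus $n$ integers determine the MV-elements up to an automorphism of the hull. If there are several boundary components, each of them has to be counted as well. The statement fails for general polyhedra and for algebras that are not of lattice type, and we do not classify those.

In geometric terms, this is an integral counterpart of Moser's theorem on volume forms, whose PL version is due to Henriques and Pak \cite{HP}. The planar case goes back to Greenberg \cite{Gr}. Haase and McAllister \cite{HM} asked whether lattice polytopes with the same Ehrhart polynomial can be cut into unimodularly equivalent pieces. This was proved in dimension three by Erbe, Haase and Santos \cite{EHS}, and very recently in all dimensions by Liu, Tang and Tao \cite{LTT}. Their bijections need not be continuous, so they give no isomorphism of algebras. We show that the bijection can be chosen to be a homeomorphism.

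The same method settles a decision problem. Glass and Madden \cite{GM} deduced from the unrecognizability of manifolds that isomorphism of finitely presented Abelian $\ell$-groups is undecidable. With a strong unit the PL type no longer determines the algebra, and the corresponding problem for rational polyhedra is stated as open by Mundici \cite{MunAff}. We prove that even the free MV-algebra on five generators cannot be recognized.

The plan of the proof, a stable equivalence followed by a cancellation, is classical for dissections. It is also the plan of \cite{LTT}, where integer shears are used to pack sets of small volume away from finitely many rational points. To keep the maps continuous we replace the pieces of a dissection by \emph{lenses}, which are regions between two graphs and can slide inside a manifold. After the preliminaries, we prove in Section \ref{sec:lens} that lenses can be cancelled. In Section \ref{sec:tri} we connect triangulations by insertions and removals of lenses, adapting a reduction of Betke and Kneser \cite{BK}. The classification is obtained in Theorems \ref{geo} and \ref{main}, and the undecidability result in Theorem \ref{undec}.

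\section{Preliminaries on algebras and polyhedra}

We refer to \cite{MunBook} for MV-algebras and rational polyhedra. A \emph{$\Z$-function} is a continuous real function that is, locally, piecewise affine with integer coefficients and integer constant terms. A \emph{$\Z$-map} has $\Z$-functions as coordinates. A \emph{$\Z$-homeomorphism} is a $\Z$-map whose inverse is a $\Z$-map, and we write $P\cong Q$ if there is one from $P$ onto $Q$. These maps preserve the least common denominator $\den(z)$ of the coordinates of a rational point $z$. We denote by $\nu_d(X)$ the number of points of denominator $d$ in $X$, and we set
$$L_P(k)=\sum_{d\mid k}\nu_d(P),\qquad E_P=1+\sum_{k\ge1}L_P(k)\xi^k .$$

The finitely presented MV-algebras are the algebras $\mathcal M(P)$ of $[0,1]$-valued $\Z$-functions on rational polyhedra, and their homomorphisms are dual to $\Z$-maps \cite{MS}. In particular the free algebra $MV_n$ is $\mathcal M([0,1]^n)$, and $|\Hom(\mathcal M(P),\Luk_k)|=L_P(k)$. In the same way, finitely presented Riesz MV-algebras are dual to compact polyhedra with PL maps \cite{DLV}. The dual of $\T(\mathcal M(P))$ is $P$ \cite[Theorem 3.2]{DLL}.

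We regard as rational polyhedra the compact Hausdorff spaces glued from finitely many open subsets of rational polyhedra along $\Z$-homeomorphisms: cut-offs of the local coordinates embed them in some $\R^m$. The same goes for gluings along subpolyhedra: one takes a regular triangulation and sends each vertex $v$ to $e_v/\den(v)$.

The following elementary facts will be used throughout.
\begin{itemize}
\item The values at $z$ of the integer affine functions form the group $\frac1{\den(z)}\Z$ if $z$ is rational, and a dense subgroup of $\R$ otherwise.
\item A $\Z$-function $\varphi$ has \emph{cut-offs}: $\Z$-functions between $0$ and $\varphi$, equal to $\varphi$ near a given compact set and supported in a given neighbourhood of it. Take $(\varphi\wedge\rho)\vee(-\rho)$ for a suitable $\rho\ge0$.
\item A compactly supported $\Z$-function $h\ge0$ can be \emph{fragmented}, that is, written as a finite sum of such functions subordinate to a given open cover. Two decompositions have a common refinement, by the Riesz decomposition property. The summands can be taken to be Schauder hats. The hat at a vertex $v$ attains its maximum $1/\den(v)$ at $v$.
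\item For $n\ge2$ the group $\Gamma=SL_n(\Z)\ltimes\Z^n$ is transitive on the points of each denominator, and every other orbit is dense.
\end{itemize}

A \emph{lattice complex} is a finite simplicial complex whose simplexes are identified with simplexes having integer vertices, compatibly on faces up to integer affine isomorphisms. The \emph{multiplicity} of a simplex is its normalized volume. The complex is \emph{unimodular} if all multiplicities are $1$; any abstract complex has exactly one such structure. For a lattice complex $K$, the function $L_K$ is the Ehrhart polynomial. It has degree $\dim K$ and constant term $\chi(K)$. Placing the simplexes at height $w=1$ and taking the rays from the origin, we obtain the cone $C(K)$. We call $\{w\le1\}$ the \emph{free cone} over $K$. A \emph{lattice manifold} is a lattice complex that is a combinatorial manifold, possibly with boundary.

We need three theorems of PL topology; see \cite{Li}, and \cite[Theorem 3.2.B]{TV} for the relative statement.
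\begin{itemize}
\item[(P1)] PL homeomorphic complexes are related by stellar subdivisions and their inverses (Alexander, Newman). Two triangulations of a compact PL manifold that agree on the boundary are related, up to isotopy, by such moves at interior faces.
\item[(P2)] The closure of the complement of an $m$-ball in an $m$-sphere is a ball (Newman).
\item[(P3)] Any two combinatorial $m$-spheres are related by bistellar moves (Pachner).
\end{itemize}

The first part of the next lemma is a special case of a theorem of Beynon \cite{Bey}.

\begin{lem}\label{local}
(a) A finite complex of rational cones whose cross-section is a PL $(m-1)$-sphere (ball) is homogeneously $\Z$-homeomorphic to $\R^m$ (to $\R^{m-1}\times[0,\infty)$).\\
(b) A lattice $m$-manifold is locally $\Z$-homeomorphic to $\R^{m-1}\times[0,\infty)$.
\end{lem}
\begin{proof}
(a) Subdivide into regular cones. A stellar subdivision at the sum of the primitive generators of a cone preserves regularity, so (P1) applies.

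(b) Let $y$ lie in the relative interior of a face $\sigma$. Modulo $\aff\sigma$, the simplexes containing $\sigma$ span a complex $C$ of rational cones with cross-section $\lk\sigma$. Subdivide $C$ into regular cones and lift each primitive generator to a lattice vector. This identifies a neighbourhood of $(y,0)$ in $\aff\sigma\times C$ with a neighbourhood of $y$. Since $\sigma$ has integer vertices, $\aff\sigma\cong\R^{\dim\sigma}$, and we conclude by (a).
\end{proof}

Note that a $\Z$-homeomorphism $\varphi$ between open subsets of $\R^{m-1}$ extends as $\varphi\times\mathrm{id}$. Hence the identifications with a half-space in Lemma \ref{local} can be prescribed on the boundary.

\section{Lenses and their cancellation}\label{sec:lens}

In this section $n\ge3$. A \emph{$\Z$-manifold} $M$ is a connected rational polyhedron that is locally $\Z$-homeomorphic to $\R^{n-1}\times[0,\infty)$. A \emph{chart} is a $\Z$-homeomorphism from an open subset of $\R^n$ onto an open subset of $\inte M$. If $M$ is orientable, we fix an orientation, call \emph{positive} the charts that preserve it, and require the same of the $\Z$-homeomorphisms between manifolds. Otherwise all charts are positive.

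Charts define a volume on $M$. By M\"obius inversion, a polyhedral subset $X$ of positive volume satisfies $\nu_d(X)\sim\vol(X)J_n(d)$, where $J_n(d)\ge d^n/2$ is Jordan's totient. In particular $\nu_d(X)\ge10d$ for all large $d$.

We write the points of $\R^n$ as $(x,t)$, with $x\in\R^{n-1}$ and \emph{height} $t$. An \emph{arc} is the image of a vertical segment $\{x\}\times[a,b]$, with $x$ rational, under a $\Z$-embedding. The letter $V$ denotes a connected open subset of $\inte M$. We shall remove from $V$ finitely many arcs, disjoint closed boxes, or disjoint slits as defined below. What remains is connected, and it is non-orientable if $V$ is, because paths can be pushed off these sets. All our sets $V$ arise from $\inte M$ in this way.

\subsection{Moving charts}

We first show that all positive charts at a non-rational point look alike.

\begin{lem}\label{homog}
Let $p\in\R^n\setminus\Q^n$, and let $c,c'$ be positive charts at $p$ with values in $V$. Then $\Phi\circ c=c'$ near $p$ for some product $\Phi$ of $\Z$-homeomorphisms supported in balls inside $V$.
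\end{lem}
\begin{proof}
We first work in an open box $W\subseteq\R^n$. Let $g\in\Gamma$ and $y,gy\in W\setminus\Q^n$. We claim that the germ of $g$ at $y$ is \emph{realized} by a compactly supported $\Z$-homeomorphism of $W$. Realized germs can be composed and inverted.

\emph{Case 1: $y_k$ is irrational and $g$ is a shear $z\mapsto z+\varphi(z)e_i$, where $i\ne k$ and $\varphi$ does not depend on $z_i$.} Writing $g$ as a product of two such shears if necessary, we may assume $\varphi(y)\ne0$. Choose $j\ne i,k$ and an integer affine function $\varphi'(z_k)$ that is small and nonzero at $y$. Let $\sigma$ be the shear along $e_i$ by a cut-off of $\varphi$ supported in a thin cylinder around $y+\R e_i$. Define $\tau$ in the same way from $\varphi'$ and $e_j$. Let $I$ be the intersection of the two cylinders. The commutator $\sigma\tau\sigma^{-1}\tau^{-1}$ is supported in $I\cup\sigma I\cup\tau I\subseteq W$. It equals $g$ near $y$, because $\tau^{-1}y$ is outside the first cylinder.

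\emph{Case 2: $y_k$ is irrational and $g$ preserves $z_k$.} The group of all such $g$ is generated by shears along the $e_i$, $i\ne k$. The maps that add integer affine functions of $z_k$ to the other coordinates form a normal subgroup. Write $g$ as a product of shears, and correct each of them by an element of this subgroup, in the same direction, so that the successive images of $y$ stay in $W$. The new product differs from $g$ by an element of the subgroup, which we apply one coordinate at a time. Every step falls under Case 1.

\emph{General case.} By Case 1 we may assume that the first coordinates of $y$ and $gy$ are irrational. Put $a=z_1$ and $a'=z_1\circ g$. Their linear parts lie in a direct summand of rank two of the dual lattice. Let $b$ be a primitive form in a complement. After adding an integer affine function of $a$, the value $b(y)$ is irrational and lies in the second side of $W$. Complete $(a,b)$ and $(a',b)$ to elements $g_1,g_2\in\Gamma$. Adding functions of $b$ to the remaining coordinates, we get $g_1y,g_2y\in W$. Now Case 2 applies to $g_1$, $g_2g_1^{-1}$ and $gg_2^{-1}$, and the claim follows.

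Therefore, for a positive chart $c_0\colon W\to V$, all germs $c_0\circ g$ at $p$ with $g\in\Gamma$ and $gp\in W$ lie in one orbit. If two such charts overlap with the same orientation, their transition map belongs to $\Gamma$ on some open set. Since $\Gamma p$ is dense, they give the same orbit. We conclude by the connectedness of $V$, or of its orientation cover.
\end{proof}

The next lemma embeds a vertical segment whenever there are enough rational points to receive it.

\begin{lem}\label{path}
Let $\gamma=\{x\}\times[a,b]$, with $x$ rational and $a,b$ irrational. Let $c,c'$ be positive charts into $V$ at the lower and upper end of $\gamma$, with different values there. Let $Z$ be a finite union of arcs containing these two values, and suppose that $c,c'$ send the nearby inner points of $\gamma$ outside $Z$. If $\nu_d(V\setminus Z)\ge\nu_d(\gamma)$ for all $d$, then some positive chart around $\gamma$ agrees with $c,c'$ near the ends and sends all inner points of $\gamma$ into $V\setminus Z$.
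\end{lem}
\begin{proof}
During the construction we have to avoid sets $Y$ consisting of $Z$, the image of an initial segment of $\gamma$, and the intended images of finitely many other points of $\gamma$. Such a set has at most $CD$ points of denominator dividing $D$, for every $D$, where $C$ depends only on $Z$ and $\gamma$.

Let $c_0$ be a chart around a closed box $B\times J$, with $x\in\inte B$. Call $(x+u,t)\in\inte B\times J$ \emph{vacant} if $u\in(\Z+\Z t)^{n-1}$ and $c_0(x+u,t)\notin Y$. An irrational level $t$ meets $c_0^{-1}(Y)$ in a finite set, so it has vacant points. At a rational level the number of candidates grows like $\den(t)^{n-1}$, and their denominators divide $\den(x)\den(t)$. So there is a vacant point once $\den(t)$ exceeds a \emph{threshold} that does not depend on $Y$.

Suppose that every level of a compact interval has a vacant point. Then there is a $\Z$-map $\psi$ on the interval such that $(x+\psi(t),t)$ is always vacant, with any prescribed vacant germs at the ends. Indeed, integer affine solutions exist locally. To pass from one to another, take an irrational level where both are valid. Join their values by a polygon in $\inte B$ that avoids the finite forbidden set, has sides parallel to the axes, and has vertices in $x+(\Z+\Z t)^{n-1}$. Each vertex gives an integer affine map. Interpolate between consecutive ones by cut-offs, all within a sufficiently short interval. We say that the chart $(x',t)\mapsto c_0(x'+\psi(t),t)$ \emph{dodges} $Y$.

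Now cover $\gamma$ by finitely many boxes with positive charts into $V$, the last chart being $c'$. For the finitely many rational levels $t$ whose denominator does not exceed all their thresholds, choose distinct points $y_t\in V\setminus Z$ and positive charts sending $(x,t)$ to $y_t$. Use each new chart on an interval around $t$ so short that all its other rational levels are above its own threshold. In this way $[a,b]$ is cut at irrational heights into intervals $J_1,\dots,J_m$ with charts $c_1,\dots,c_m=c'$. Each level $t$ has a vacant point, provided that $y_t\notin Y$ when $y_t$ is defined.

We build the chart $e$ upwards, starting with $c$ and writing $e(t)$ for $e(x,t)$. Suppose that it is defined around $[a,r]$, where $r=\min J_i$, and that it avoids the $y_t$ with $t>r$. Take an irrational $r'>r$ close to $r$. Apply Lemma \ref{homog} in the complement of $Z\cup e[a,r]\cup\{y_t\mid t>r\}$. It changes $e$ so that its germ at height $r'$ has the form $c_i(x'+\psi(t),t)$, with $\psi$ integer affine. Put
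$$Y=Z\cup e[a,r']\cup\{y_t\mid t>\max J_i\}.$$
The germ gives vacant points just above $r'$, so we can continue by dodging $Y$ up to the end of $J_i$. The new part is injective, since it is a graph over the height. On $J_m$ we finish with $\psi=0$, which gives vacant points just below $b$. The resulting local $\Z$-homeomorphism is injective on $\gamma$, hence on a neighbourhood of $\gamma$.
\end{proof}

\subsection{Inserting lenses}

Let $\F$ be the group of compactly supported $\Z$-functions on $\R^{n-1}$, and let $\F_+$ be its positive cone.

\begin{defi}
Let $h\in\F_+$, and let $c$ be a chart on a \emph{column} $\{(x,t)\mid x\in B,\ \alpha(x)<t<\beta(x)\}$, where $B\supseteq\supp h$ is open and $\alpha,\beta$ are continuous. Take a continuous $f$ with $\alpha<f<\beta$. To \emph{insert} $h$, we cut $M$ along the \emph{slit} $\{c(x,f(x))\mid x\in\supp h\}$ and fill in the \emph{lens}
$$\{(x,t)\mid x\in\supp h,\ f(x)\le t\le f(x)+h(x)\}.$$
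That is, we replace the column by $\{\alpha<t<\beta+h\}$, glued by $c(x,t)$ below the lens and by $c(x,t-h(x))$ above it. The inverse operation, \emph{removal}, is possible along any chart defined around a lens.
\end{defi}

The new $\Z$-manifold does not depend on $f$, and we call a change of $f$ a \emph{sliding}. It is PL homeomorphic to $M$ by stretching the column, and it inherits the orientation. The volume grows by $\int h$, and $\nu_d$ grows by the number $\nu_d(h)\ge0$ given by
$$\sum_{d\mid k}\nu_d(h)=k\sum_{x\in\frac1k\Z^{n-1}}h(x).$$

Room for lenses is found by choosing the vertical direction well.

\begin{lem}\label{pack}
Let $R\subseteq\R^n$ be a finite disjoint union of closed boxes with $\vol R>\varepsilon>0$. After a change of coordinates in $SL_n(\Z)$, the following hold.\\
(a) The projection of $\inte R$ meets every coset $x+\Z^{n-1}$.\\
(b) There is $q_R$ with the following property. Let $h\in\F_+$, $h\le\varepsilon$, and suppose that $\supp h$ lies in an open unit cube and has no point of denominator $\le q_R$. Then $h$ is a sum of functions having disjoint lenses in $\inte R$, up to integer translations.
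\end{lem}
\begin{proof}
Take a continuous $\rho$ supported in $\inte R$, with $0\le\rho\le1$ and $\int\rho>\varepsilon$. Let $\bar\rho$ be the sum of its integer translates. For $v=(1,k,\dots,k^{n-1})$ and $k\to\infty$, the average $\int_0^1\bar\rho(z+tv)\,dt$ tends to $\int\rho$ uniformly in $z$, as one sees by approximating with trigonometric polynomials. Make such a $v$ vertical. Then there are $m$ and $\eta>0$ such that, over each coset $x+\Z^{n-1}$, the set $\inte R$ consists of at most $m$ intervals of total length $>\varepsilon+\eta$. This gives (a).

Put $q_R=m/\eta$. Let $C_i$ be the horizontal integer translates of the convex components of $\inte R$ that lie over points of $\supp h$. For $x\in\supp h$, each of the lengths above is approximated from below, within $\eta/m$, by the value at $x$ of an integer affine function. Cutting off, we obtain $g_{i,x}\in\F_+$ with $\sum_ig_{i,x}(x)>\varepsilon$, each smaller on its support than the vertical length of $C_i$. Taking maxima over finitely many $x$, we obtain $g_i$ with the same bound and with $\sum g_i\ge h$. Write $h=\sum h_i$ with $0\le h_i\le g_i$, and centre the lens of $h_i$ in $C_i$. Translated back to $R$, these lenses are disjoint, because the integer translates of $\supp h$ are disjoint.
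\end{proof}

Fix an irrational number $\theta$. We say that $V$ is \emph{rich} for $h$ if it has points of every denominator divisible by $\den(x)$, for each rational $x\in\supp h$. An insertion of $h$ in $V$ is \emph{standard} if the chart is positive, $f$ is an irrational constant, and either $f=\theta$ or $V$ is rich for $h$.

\begin{pro}\label{sum}
(a) Every $h\in\F_+$ is a sum of functions that have standard insertions along disjoint slits, inside any prescribed nonempty open subset of $V$.\\
(b) The resulting manifold $M+h$ does not depend on the choices, up to a $\Z$-homeomorphism that is the identity outside $V$. Moreover $(M+h)+g\cong M+(h+g)$.\\
(c) If $V$ is rich for $h=\sum h_i$, then any insertions of the $h_i$ along disjoint slits in $V$ give $M+h$.
\end{pro}
\begin{proof}
(a) The set $V$ has points of all denominators beyond some $q$. For each of the finitely many $x\in\supp h$ with $\den(x)\le q$, insert a cut-off of $h$ near $x$ at height $\theta$. This can be done in disjoint small open sets, since the orbit of $(x,\theta)$ is dense. Now $V$ is rich for the remainder of $h$. By Lemma \ref{pack}(a), its fragments can be placed in one more box, at distinct irrational heights.

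(b) Consider two systems, with charts $c_i,c'_j$ and summands $h_i,h'_j$. Comparing both with a third one given by (a), we may assume that all slits are disjoint. Their complement $V'$ in $V$ contains all rational points of $V$.

Let $x\in\supp h_i\cap\supp h'_j$. We claim that any summand supported close enough to $x$ can be transferred from the $i$-th slit to the $j$-th one. If both slits have height $\theta$, slide the summand up to a nearby irrational height $\theta'$. Carry the germ of $c_i$ at $(x,\theta')$ to that of $c'_j$ by Lemma \ref{homog} in $V'$, and slide down. Otherwise $V$ is rich for $h_i$ or $h'_j$, so every point of the vertical line over $x$ has a positive chart into $V'$. Finitely many of these cover the segment between the two heights. We slide within each of them, and pass to the next at an irrational height by Lemma \ref{homog}.

The claim holds whatever else is inserted along the slits, because the maps from Lemma \ref{homog} are supported in $V'$. By compactness, the two decompositions of $h$ have a common refinement whose summands can all be transferred, and we transfer them one at a time. For the last assertion, place the slits of $g$ away from those of $h$.

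(c) Insertion is symmetric under $t\mapsto-t$, so the charts can be made positive. Fragment the $h_i$ and slide the fragments to distinct irrational constant heights.
\end{proof}

\subsection{Removing lenses}

We now compare different removals of the same function near a rational point $x$ of denominator $q$. Put $\ell=1/q$. We say that a property holds for \emph{small} $g$ if there is $g_0\in\F_+$ with $g_0(x)=\ell$ such that it holds whenever $g\in\F_+$, $g\le g_0$ and $g(x)=\ell$.

\begin{lem}\label{spindle}
Suppose that $\nu_{kq}(V)\ge10k$ for all $k\ge2$. Suppose also that either $\nu_q(V)\ge2$, or $V=\inte M$ and $\nu_q(\partial M)\ge1$. Let $e,e'$ be positive charts into $V$ around $\{x\}\times[\theta,\theta+\ell]$. Then, for small $g$, the removals of $g$ along $e$ and $e'$ are $\Z$-homeomorphic, by a map that is the identity outside $V$.
\end{lem}
\begin{proof}
Let $p=(x,s)$ be the only point of denominator $q$ on the segment. A \emph{spindle} is a positive chart into $V$ around $\{x\}\times[a,a+\ell]$, where $a\in(s-\ell,s)$ is irrational. Call two spindles \emph{equivalent} if they satisfy the conclusion. By sliding, two restrictions of one chart are equivalent. A vertical segment of length $\ell$ has at most $k$ points of denominator $kq$ for $k\ge2$, so the counting hypothesis of Lemma \ref{path} holds in all its uses below. In particular every positive germ at $p$ extends to a spindle. We denote by $\eta$ a small positive irrational number.

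\emph{Step 1. Spindles with the same germ at $p$ are equivalent.} Extend each of them up to height $s+\ell-\eta$, and slide it to $[s-\eta,s+\ell-\eta]$. Then extend their common germ from $s-\eta$ down to $s-\ell+\eta$, avoiding both arcs. Both spindles now slide to the same spindle on $[s-\ell+\eta,s+\eta]$. So we may speak of equivalent germs at $p$.

\emph{Step 2. Germs with different values at $p$ are equivalent.} Extend them to disjoint spindles on $[\theta,\theta+\ell]$, and let $M_0$ be obtained by removing $g$ along both. Each single removal is $M_0+g$, by Proposition \ref{sum}. If $\nu_q(V)\ge2$, the lemma follows by transitivity. From now on $V=\inte M$ has just one point of denominator $q$, and $b\in\partial M$ is another such point.

We record a fact on the stabilizer $\Gamma_p$. It contains the transvections $z\mapsto z+kq\lambda(z-p)v$, where $k\in\Z$, $v\in\Z^n$, and $\lambda$ is an integer form with $\lambda(v)=0$. Letting $k\to\pm\infty$, we see that the orbit of a vertical ray from $p$ is dense among all rays. The same holds at $(x,s+\ell)$.

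\emph{Step 3. Germs $c,c'$ that agree on a cone around the upward ray are equivalent.} By the fact just recorded, a half-space chart at $b$ gives a positive $\Z$-embedding of the tip of a cone $\{(x',t)\mid t\le s+\ell-m|x'-x|\}$ that sends the apex to $b$ and the rest into $V$. Here $|\cdot|$ is the $1$-norm. Take the integer $m$ so large that $c=c'$ on $\{t\ge f(x')\}$ near $p$, where $f(x')=s+m|x'-x|$. Joining $c$ to this tip by Lemma \ref{path}, we obtain an embedding $e$ of
$$\{(x',t)\mid s-\eta\le t\le s+\ell-m|x'-x|\},\qquad x'\text{ close to }x.$$
Replacing $c$ by $c'$ near $p$ gives, after decreasing $\eta$, a second embedding $e'$. It equals $e$ on $\{t\ge f\}$.

For small $g$ the lens $\{f\le t\le f+g\}$ lies in this common domain. Let $M_1$ be the space obtained by deleting the image of $\{f<t<f+g\}$ and gluing the bottom of the lens to its top. The removal of $g$ along $e$ at height $s-\eta$ is homeomorphic to $M_1$. Indeed, use $(x',t)\mapsto(x',t-g(x'))$ on $\{s-\eta+g\le t\le f+g\}$, and the identity elsewhere. The same holds for $e'$. The composite homeomorphism and its inverse are piecewise integer affine, as required. The same argument applies to the downward ray.

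\emph{Step 4.} Consider the orientation-preserving germs of $\Z$-homeomorphisms that fix $p$. Let $G$ be the subgroup generated by those that are the identity on a cone around one of the two vertical rays. By Step 3, $c$ is equivalent to $c\circ\phi$ for all $c$ and all $\phi\in G$. It remains to see that $G$ is the whole group.

Up to conjugation, $\Gamma_p$ is the group of matrices in $SL_n(\Z)$ whose first column is $e_1$ modulo $q$. It is generated by transvections. Indeed, its image modulo $q$ is generated by elementary matrices fixing $e_1$. For $n\ge3$ the principal congruence subgroup of level $q$ is generated by the conjugates of the $q$-th power of an elementary matrix \cite{Me}.

Write a transvection as $z\mapsto z+\varphi(z)v$, where $\varphi$ is integer affine, constant along $v$, and zero at $p$. If $\varphi$ is not constant on vertical lines, the transvection is the product of the shears by $\varphi\vee0$ and $\varphi\wedge0$, which belong to $G$. The other cases reduce to this one. If $v$ is vertical, write it as a sum of two non-vertical vectors along which $\varphi$ is constant. If $v$ is not vertical, write $\varphi$ as a difference of two functions of the first kind. Hence $\Gamma_p\subseteq G$.

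Finally, any germ $\phi$ agrees with an element of $\Gamma_p$ on some open cone. Choose $\gamma\in\Gamma_p$ that moves the upward ray into this cone. Then $\gamma'\phi\gamma$ is the identity around that ray for some $\gamma'\in\Gamma_p$, so $\phi\in G$.
\end{proof}

We can now prove the cancellation theorem. Its second part is needed only in Section \ref{sec:undec}.

\begin{teo}\label{cancel}
Let $M$ be a $\Z$-manifold with points of every denominator, and let $h\in\F_+$.\\
(a) If $M+h\cong M'+h$, then $M\cong M'$.\\
(b) If $N$ is a $\Z$-manifold with $\nu_d(\inte N)=\nu_d(\inte M)+\nu_d(h)$ for all $d$, then $N+g\cong M'+h+g$ for some $\Z$-manifold $M'$ and some $g\in\F_+$.
\end{teo}
\begin{proof}
Choose $q_0$ such that $\nu_d(\inte M)\ge10d$ for $d>q_0$ and $\vol M>2\varepsilon$, where $\varepsilon=1/q_0$. Insertions preserve these inequalities.

(a) \emph{The local step.} Let $x$ have denominator $q$, and let $g_1\le h$ be supported close to $x$. Form both sides of the isomorphism by inserting first $h-g_1$, and then $g_1$ along a single slit at height $\theta$. We obtain one manifold with two charts $e,e'$ around the lens of $g_1$. Removing $g\le g_1$ along them gives $M+(h-g)$ and $M'+(h-g)$.

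If $h(x)=0$, let $g_1$ be a cut-off of $h$. By Lemma \ref{homog} we may assume $e=e'$ near $(x,\theta)$. So we can replace $h$ by a function $h-g$ that vanishes near $x$. If $h(x)>0$, take $g_1(x)=1/q$. Whenever Lemma \ref{spindle} applies, we can replace $h$ by a function $h-g$ with $g(x)=1/q$.

\emph{Small denominators.} Treat $q=1,\dots,q_0$ in this order, assuming that $h$ vanishes at the points of denominator $<q$. Choose $g'\in\F_+$ that vanishes at the points of denominator $\le q$ and has $\nu_d(g')\ge10d$ for $q<d\le q_0$. Apply the local step to $M+g'$ and $M'+g'$ until $h$ vanishes at all points of denominator $q$. Lemma \ref{spindle} applies, because $M$ has a point of denominator $q$ and the lens contains another one. Then rename $h+g'$ as $h$.

At the end $h$ vanishes at all points of denominator $\le q_0$. It is therefore a sum of Schauder hats bounded by $\varepsilon$, each supported in an open unit cube. We cancel them one at a time, absorbing the others in $M$ and $M'$. So assume that $h$ is one such hat.

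\emph{Large denominators.} The manifold $M+h\cong M'+h$ contains two systems of lenses. Their complement has volume at least $\vol M-\int h>\varepsilon$. Choose in it a finite disjoint union $R$ of closed boxes in positive charts, with $\varepsilon<\vol R<\vol M$. We regard $R$ as a subset of both $M$ and $M'$. There is $q_1\ge q_0$ such that $\nu_d(\inte M\setminus R)\ge10d$ for $d>q_1$. Replace $R$ by a slightly smaller union of boxes without points of denominator $\le q_1$.

Now $V=\inte M\setminus R$ has points of the same denominators as $\inte M$, and $\nu_d(V)\ge10d$ for all $d>q_0$. The same is true in $M'$, since $\nu_d(\inte M')=\nu_d(\inte M)$. So both systems of insertions are standard in the complement of $R$. Apply the local step there, until $h$ vanishes near all points of denominator $\le\max(q_0,q_R)$. Only finitely many points are concerned, and those where $h>0$ have denominator $>q_0$. We obtain an isomorphism $M+h\cong M'+h$ that is still the identity on $R$.

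By Lemma \ref{pack}(b), $R$ contains disjoint lenses whose functions add up to $h$. Let $M_0$ and $M_0'$ be the results of removing them from $M$ and $M'$. Removing them on both sides of the isomorphism gives $M_0+h\cong M'_0+h$. By Proposition \ref{sum}(c), these two manifolds are $M$ and $M'$.

(b) We go through the same steps, replacing the pair $(N,h)$ by $(N+g',h+g')$ when a function $g'$ is added, and removing $g$ from $N$ when $g$ is subtracted from $h$. The hypothesis on $\nu_d$ is preserved. In the local step we now need only one chart. If $h(x)=0$, any positive chart at $(x,\theta)$ will do. If $h(x)>0$, then $\nu_q(\inte N)\ge1$, and Lemma \ref{path} provides a spindle.

To remove a Schauder hat, choose $R\subseteq\inte N$ as above, with $\varepsilon<\vol R<\vol M$, without points of denominator $\le q_0$, and with $\nu_d(R)\le\nu_d(\inte M)-10d$ for $d>q_0$. Then $\nu_d(\inte N\setminus R)\ge10d$ for $d>q_0$ during all local steps, and the rest of the hat is removed inside $R$. Eventually $h=0$, and we take the last manifold as $M'$. Reversing the steps with Proposition \ref{sum} gives the conclusion, with $g$ the sum of the functions $g'$.
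\end{proof}

Let $\mathcal L$ be the quotient of $\F$ by the relations $h=h\circ\varphi$, where $\varphi$ is a $\Z$-homeomorphism of an open subset of $\R^{n-1}$ onto a neighbourhood of $\supp h$. The numbers $\nu_d$ extend to homomorphisms on $\mathcal L$. A \emph{chain} is a finite sequence of arbitrary insertions, removals and $\Z$-homeomorphisms. Its \emph{class} in $\mathcal L$ is the sum of the inserted functions minus the sum of the removed ones.

\begin{cor}\label{zero}
If $M$ has points of every denominator and is joined to $M'$ by a chain of class $0$, then $M\cong M'$.
\end{cor}
\begin{proof}
Transport the orientation along the chain. Take $h_0\in\F_+$ with $h_0(0)=1$. After adding $h_0$, every manifold of the chain has interior points of all denominators. By Proposition \ref{sum}, $M+h_0+h_+\cong M'+h_0+h_-$, where $h_+$ and $h_-$ are the sums of the inserted and of the removed functions. By hypothesis $h_++\sum g_i\circ\varphi_i=h_-+\sum g_i$ for some $g_i\in\F_+$. An insertion of $g_i$ along $c$ is also an insertion of $g_i\circ\varphi_i$ along $c\circ(\varphi_i\times\mathrm{id})$. Hence, with $g=\sum g_i$,
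$$M+h_0+h_-+g\cong M+h_0+h_++g\cong M'+h_0+h_-+g,$$
and Theorem \ref{cancel} applies.
\end{proof}

\begin{rem}\label{isotopy}
By stretching the columns, a chain determines an isotopy class of PL homeomorphisms $M\to M'$. Slidings respect these classes, and the maps of Lemma \ref{homog} are isotopic to the identity. We modified the given isomorphisms only by these two kinds of maps, except in Step 3 of Lemma \ref{spindle}, which is not used when $\partial M=\emptyset$. So, for closed $M$, the map in Corollary \ref{zero} belongs to the isotopy class determined by the chain.
\end{rem}

\section{Classification of finitely presented algebras}

In this section we first translate moves on triangulations into chains. We then classify lattice manifolds, and finally we interpret the results for MV-algebras.

\subsection{From triangulations to lenses}\label{sec:tri}

We still assume $n\ge3$. Let $M$ be a connected lattice $n$-manifold. Let $X$ be either $M$ or an $n$-dimensional submanifold of $\inte M$ that is a subcomplex, and put $\Sigma=\partial X$. For a $\Z$-function $h\ge0$ on $\Sigma$, attach $\{(x,t)\mid x\in\Sigma,\ 0\le t\le h(x)\}$ to $X$ along its bottom, and glue the rest of $M$ to its top. This operation is a chain: fragment $h$, and insert the fragments one after another in the half-space charts of $X$ given by Lemma \ref{local}. Its class depends only on $(\Sigma,h)$. We need two cases.

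If $h=1$, we insert a \emph{collar} $\Sigma\times[0,1]$. We give it the staircase triangulation, whose $n$-simplexes have the multiplicities of the $(n-1)$-simplexes of $\Sigma$.

Next, let $X=\sigma*\lk\sigma$ be a unimodular star in $\inte M$, where $\sigma=u*\sigma'$ for a vertex $u$ and a nonempty face $\sigma'$. Let $h$ be the barycentric coordinate of $u$ on $\Sigma$. Its support is $u*S$, where $S=\partial\sigma'*\lk\sigma$ is an $(n-2)$-sphere. The insertion splits $u$ into an edge, and the result is the unimodular complex given by the stellar subdivision at $\sigma$. Its class is
$$H(S)=\text{the class of }(1-w)\vee0\ \text{ on }C(S)\cong\R^{n-1}.$$
Indeed, the two functions agree on their supports, and the identification of the supports extends locally across $S$ by Lemma \ref{local}. Let $\mathcal H\subseteq\mathcal L$ be the subgroup generated by the $H(S)$, for all unimodular $(n-2)$-spheres $S$.

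For $\lambda\in\mathcal L$ put $E(\lambda)=\sum_{k\ge1}\sum_{d\mid k}\nu_d(\lambda)\xi^k$. A chain of class $\lambda$ from $M$ to $M'$ satisfies $E_{M'}-E_M=E(\lambda)$. Since $E$ is multiplicative on joins of unimodular complexes, $E(H(S))=\xi E_S/(1-\xi)^2$.

\begin{lem}\label{classes}
The map $\lambda\mapsto(1-\xi)^{n+1}E(\lambda)$ is an isomorphism of $\mathcal H$ onto the group of polynomials $p\in\Z[\xi]$ with $p(0)=0$ and $p(\xi)=\xi^{n+1}p(1/\xi)$.
\end{lem}
\begin{proof}
Consider the bistellar move that replaces $X=\Delta^i*\partial\Delta^j$ by $X'=\partial\Delta^i*\Delta^j$ in a sphere $X\cup Y$, where $i+j=n-2$. By (P2), $Y$ is a ball. Identify $C(X)$ and $C(X')$ with the upper half-space of $\R^{n-1}$, and $C(Y)$ with the lower one, using one fixed identification on $C(\partial X)$. Then $H(X'\cup Y)-H(X\cup Y)$ is represented by a function that vanishes on the lower half-space and does not depend on $Y$. Call this class $\lambda_{j+1}$.

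The reverse move has the opposite class. If $i=j$ the class is zero, because $X$ and $X'$ triangulate the same lattice polytope. Put $\lambda_0=H(\partial\Delta^{n-1})$. By (P3), $\mathcal H$ is generated by the $\lambda_r$ with $0\le r\le(n-1)/2$. For $j<i$ the move adds $\xi^{j+1}+\dots+\xi^i$ to $(1-\xi)^{n-1}E_S$, and for $S=\partial\Delta^{n-1}$ the latter is $1+\dots+\xi^{n-1}$. Thus $\lambda_r$ is sent to $\xi^{r+1}+\dots+\xi^{n-r}$. These polynomials form a basis of the group in the statement.
\end{proof}

We write $M\sim M'$ if there is a chain from $M$ to $M'$ whose class belongs to $\mathcal H$.

\begin{pro}\label{moves}
Let $M$, $X$ and $\Sigma$ be as above. Let $X'$ be a lattice manifold with the same boundary complex $\Sigma$, and let $F\colon X\to X'$ be a PL homeomorphism that is the identity on $\Sigma$. If replacing $X$ by $X'$ gives a lattice complex $M'$, then $M\sim M'$. If $X=M$ is closed, the chain can be chosen to determine the isotopy class of $F$.
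\end{pro}
\begin{proof}
We may insert the same collar in $M$ and $M'$, since the two classes cancel. In particular we may assume $X\subseteq\inte M$. We use induction on the largest multiplicity $m$ in $X$ and $X'$. Call a face $\sigma$ \emph{critical} if $\aff\sigma$ contains a lattice point with no integer barycentric coordinate. A simplex is unimodular exactly when it has no critical face.

\emph{Step 1. Let $\sigma$ be critical, and let its star $X_0=\sigma*\lk\sigma$ lie in the interior and have multiplicities $\le m$. Then replacing $X_0$ by the free cone over $\partial X_0$ preserves the $\sim$-class.}

Take a lattice point as in the definition. The fractional parts of its coordinates add up to a positive integer $r$. Subtracting $1$ from $r-1$ of them, we obtain a lattice point $z=\sum\alpha_vv$ of $\aff\sigma$ with $0<|\alpha_v|<1$. Write $\sigma=\sigma_+*\sigma_-$ according to the signs. In an $n$-simplex $\tau\supseteq\sigma$, replacing a vertex $v$ of $\sigma$ by $z$ multiplies the multiplicity by $|\alpha_v|$. So all these simplexes have multiplicity $<m$. The same follows for the simplexes of $\partial X_0$, which are among their faces.

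Insert a collar around $X_0$. Suppose $\sigma_-\ne\emptyset$, and consider the $(n-1)$-ball $D=\sigma_+*\partial\sigma_-*\lk\sigma$ in $\partial X_0$. We replace the ball $D\times[0,1]$ in the collar by another ball with the same boundary. It consists of $z*D$, attached to $X_0$ along $D$ and carrying the lattices of the spaces $\aff\tau$, together with the free cone over the remaining sphere. Both balls have multiplicities $<m$, so the induction hypothesis applies. If $\sigma_-=\emptyset$ we skip this replacement.

In both cases the complex now contains $\sigma_+*\partial(z*\sigma_-)*\lk\sigma$. We retriangulate it as $\partial\sigma_+*z*\sigma_-*\lk\sigma$; in each $\aff\tau$ these are the two triangulations of the convex hull of $\tau$ and $z$. Now the whole ball bounded by the outer end of the collar has multiplicities $<m$. By induction we may replace it by the collar together with the free cone over $\partial X_0$. Finally we remove the collar, which cancels the class of its insertion.

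\emph{Step 2.} Insert a collar along $\Sigma$. Apply Step 1 to the critical faces of the collar that do not lie in its outer end, in an order depending only on $\Sigma$, and then to the remaining critical faces of $X$. Combinatorially each application is a stellar subdivision. It destroys a critical face, creates none, and keeps the multiplicities $\le m$. In the end $X$ has become a unimodular complex $X_1$. The collar has become a complex that depends only on $\Sigma$, in which $\partial X_1$ is a full subcomplex.

Do the same with $X'$. By (P1), $X_1$ and $X_1'$ are related by stellar moves at interior faces. By fullness the surrounding complex stays simplicial, and each move has class $\pm H(S)$ for some $S$. This proves $M\sim M'$. For $m=1$ there are no critical faces, so Step 2 also starts the induction.

Each stellar move above is performed by a chain supported in a ball around the star. Hence the isotopy class is the one supplied by (P1), that is, the class of $F$.
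\end{proof}

\subsection{Manifolds with the same Ehrhart polynomial}

From now on the dimension $n$ is arbitrary.

\begin{teo}\label{geo}
Let $P$ and $Q$ be connected lattice manifolds. The following are equivalent:\\
(i) $P\cong Q$;\\
(ii) $L_P=L_Q$, and there is a PL homeomorphism $F\colon P\to Q$ such that $L_\Sigma=L_{F(\Sigma)}$ for every component $\Sigma$ of $\partial P$.\\
If $P$ is closed and $L_P=L_Q$, every PL homeomorphism $P\to Q$ is isotopic to a $\Z$-homeomorphism.
\end{teo}
\begin{proof}
Clearly (i) implies (ii), so assume (ii). For $n\le1$ we have points, or paths or cycles of the same integer length.

For $n=2$, refine both triangulations to unimodular ones. They have the same number of vertices in the interior and on corresponding boundary components. After an isotopy, $F$ matches the vertices. By \cite{Ha}, two triangulations of a surface with the same vertices are related, up to isotopy, by flips, through triangulations in which identifications among the sides and vertices of a triangle are allowed. A flip exchanges the diagonals of a unit square, so it is a $\Z$-homeomorphism.

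Let $n\ge3$. It suffices to prove $P\sim Q$. Indeed, the class of the chain is then $0$ by Lemma \ref{classes}, since $E_P=E_Q$. An edge of $P$ has points of every denominator, so Corollary \ref{zero} applies. If $P$ is closed, $P\sim Q$ holds by Proposition \ref{moves}, and Remark \ref{isotopy} gives the assertion on isotopy.

Suppose $\partial P\ne\emptyset$. By the closed case in dimension $n-1$, we may assume after an isotopy that $F$ restricts to a $\Z$-homeomorphism $f\colon\partial P\to\partial Q$. This map is simplicial for some rational subdivisions. Let $k\ge2$ be a common multiple of the denominators of their vertices. Consider the regions $W\subseteq C(\partial P)$ and $W'\subseteq C(\partial Q)$ given by $1\le w\le k$. The homogeneous extension of $f$ is a $\Z$-homeomorphism $W\to W'$.

At height $k$ the two subdivisions have integer vertices. So $W$ and $W'$ have lattice triangulations that restrict to the original boundary complexes at height $1$ and to these subdivisions at height $k$. To obtain them, take the staircase triangulation, and join the lower face of each simplex to the subdivision of its upper face. Attach $W$ to $P$ at height $1$, and then glue at height $k$ either a second copy of $W$ or a copy of $W'$. We get two lattice manifolds
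$$P_1=P\cup W\cup W\ \cong\ P\cup W\cup W'=Q_1 .$$
The boundary complex of $P_1$ is $\partial P$, and $P_1$ is PL homeomorphic to $P$ relative to it. The boundary complex of $Q_1$ is $\partial Q$, and $Q_1$ is PL homeomorphic to $Q$ relative to it, because $F$ extends $f$. By Proposition \ref{moves}, $P\sim P_1\cong Q_1\sim Q$.
\end{proof}

\begin{rem}\label{recip}
By reciprocity \cite{Mac}, $L_{\partial P}(k)=L_P(k)-(-1)^nL_P(-k)$. Hence the condition on boundary components in Theorem \ref{geo} is automatic when $\partial P$ is connected.
\end{rem}

\begin{cor}\label{polytopes}
Two lattice polytopes are $\Z$-homeomorphic if and only if they have the same Ehrhart polynomial.
\end{cor}
\begin{proof}
The polynomial determines the dimension, and a lattice polytope is a PL ball with a lattice triangulation. Apply Theorem \ref{geo} and, if $n\ge2$, Remark \ref{recip}.
\end{proof}

A $\Z$-homeomorphism between full-dimensional polytopes is unimodular on each simplex of a rational triangulation. So Corollary \ref{polytopes} contains \cite[Theorem 1.2]{LTT}, and shows in addition that the pieces can be assembled in the same pattern in both polytopes.

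\subsection{The tensor product and the MV-elements}

\begin{defi}
An MV-algebra is \emph{of lattice type} if it is isomorphic to $\mathcal M(K)$ for some lattice complex $K$.
\end{defi}

We now come to the main result.

\begin{teo}\label{main}
(a) Every finitely presented Riesz MV-algebra is isomorphic to $\T(A)$ for some $A$ of lattice type. In particular, $\T$ is essentially surjective on finitely presented algebras.

(b) Let $A$ and $B$ be of lattice type, and let the polyhedron of $A$ be a connected PL $n$-manifold whose boundary is empty or connected. Then $A\simeq B$ if and only if $\T(A)\simeq\T(B)$ and
$$|\Hom(A,\Luk_k)|=|\Hom(B,\Luk_k)|\qquad\text{for }k=1,\dots,n.$$

(c) For arbitrary boundary, (b) holds if we also require that some isomorphism $\T(A)\simeq\T(B)$ match boundary components with equal Ehrhart polynomials.
\end{teo}
\begin{proof}
(a) Triangulate the dual polyhedron, and give the abstract complex $K$ its unimodular structure. This does not change the PL type, so we can take $A=\mathcal M(K)$.

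(b), (c) The conditions are clearly necessary. Conversely, let $A\simeq\mathcal M(P)$ and $B\simeq\mathcal M(Q)$ for lattice complexes $P$ and $Q$. An isomorphism of the hulls is dual to a PL homeomorphism. So $Q$ is a connected lattice $n$-manifold with $\chi(Q)=\chi(P)$. The polynomials $L_P$ and $L_Q$ agree at $0,\dots,n$, hence everywhere. Theorem \ref{geo} and Remark \ref{recip} give $P\cong Q$.
\end{proof}

An isomorphism $A\to B$ extends to the hulls. Hence, in the situation of (b), two MV-subalgebras of lattice type that have the same Riesz MV-algebra as their hull are carried to one another by an automorphism of it exactly when their $n$ counts agree. In logical terms, $|\Hom(A,\Luk_k)|$ is the number of $(k+1)$-valued models of the theory that presents $A$.

\begin{rem}
Part (a) is the unital form of a standard observation on vector lattices, cf.\ \cite{Bey}. It corrects the comment after \cite[Proposition 3.9]{DLL}, according to which $\T$ is not essentially surjective. The obstruction found in \cite[Proposition 3.5]{DLL} concerns a fixed presentation only. For instance, the algebra of \cite[Example 3.6]{DLL} is dual to the segment $[\sqrt2/2,1]$, so it is isomorphic to $\T(MV_1)$.
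\end{rem}

The following examples explain the hypotheses of Theorem \ref{main}(b).

\begin{es}
In each case the two polyhedra are PL homeomorphic and have the same function $L$, but they are not $\Z$-homeomorphic.\\
(1) Two unimodular annuli without interior vertices, with boundary lengths $3,5$ and $4,4$. Here the boundary is disconnected.\\
(2) The wedge of cycles of lengths $3,5$ and the wedge of cycles of lengths $4,4$. These are not manifolds.\\
(3) Two regularly triangulated paths whose vertices have denominators $1,3,1,1,1$ and $1,1,3,1,1$. These are not of lattice type. The integer points cut each path into three segments. The segment without a point of denominator $2$ is the middle one only in the second path.
\end{es}

\subsection{Recognizing the free MV-algebras}\label{sec:undec}

By a theorem of S.~P.~Novikov, for $n\ge5$ no algorithm decides whether a closed connected combinatorial $n$-manifold is a PL sphere; see \cite{CL}. To transfer this to MV-algebras, we modify a given manifold until it has as many rational points as the cube.

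\begin{teo}\label{undec}
Let $n\ge5$. No algorithm decides, from a finite presentation, whether an MV-algebra is isomorphic to $MV_n$. Consequently, isomorphism of finitely presented MV-algebras and $\Z$-homeomorphism of rational polyhedra are undecidable.
\end{teo}
\begin{proof}
Let $K$ be a closed connected combinatorial $n$-manifold, with its unimodular structure. We may assume $\chi(K)=\chi(S^n)$. In a unimodular triangulation of $M=[0,1]^n$, replace one $n$-simplex by $K$ with one $n$-simplex deleted. The resulting lattice manifold $N$ has the same boundary complex as $M$, and it is a PL ball exactly when $K$ is a PL sphere. Moreover,
$$(1-\xi)^{n+1}(E_N-E_M)=(1-\xi)^{n+1}E_K-1-\xi^{n+1}.$$
By the Dehn--Sommerville relations \cite{Kl}, this polynomial belongs to the group of Lemma \ref{classes}. Using fixed representatives of the generators $\lambda_r$, we compute $h_+,h_-\in\F_+$ such that the class $\lambda$ of $h_+-h_-$ lies in $\mathcal H$ and $E(\lambda)=E_N-E_M$.

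Apply Theorem \ref{cancel}(b) to $N+h_-$ and $h_+$. It gives $M'$ and $g$ with $N+h_-+g\cong M'+h_++g$. So there is a chain from $N$ to $M'$ that inserts summands of $h_-+g$, applies a $\Z$-homeomorphism, and removes summands of $h_++g$. An insertion does not depend on its slit, and its column can be taken rational. Hence such a chain is described by finitely many rational data, which can be checked effectively. We find one by exhaustive search, and we compute a presentation of $\mathcal M(M')$ for its last manifold $M'$ \cite[Chapter 18]{MunBook}. The class of this chain is $-\lambda$.

If $K$ is not a PL sphere, then $M'$ is not a PL ball, so $\mathcal M(M')\not\simeq MV_n$. If $K$ is a PL sphere, Proposition \ref{moves} gives a chain from $M$ to $N$ with class in $\mathcal H$. This class is $\lambda$, by Lemma \ref{classes}. Thus $M$ and $M'$ are joined by a chain of class $0$, and $\mathcal M(M')\simeq MV_n$ by Corollary \ref{zero}. An algorithm recognizing $MV_n$ would therefore recognize the $n$-sphere.
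\end{proof}

To sum up, for connected manifolds of lattice type the passage to real scalars forgets finitely many computable integers and nothing else. Two questions are left open. The first is whether a singular lattice complex is determined by its PL type together with the Ehrhart polynomials of its intrinsic strata. The second is which further invariants are needed when the vertices are not integral.

\end{document}
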